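\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pone}{\#\mathrm{P}_1}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Proof}{\noindent\emph{Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The complexity of the Tutte polynomial \\ of a symmetric hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix finitely many linear equations, and form an arrangement in $\RR^n$ by substituting distinct coordinates into them in all possible ways. The classical Coxeter, threshold, Catalan and semiorder arrangements arise like this, and the finite field method computes their Tutte polynomials. We prove that such success is exceptional. If one equation has three or more variables, or if the two-variable equations generate a group containing $\ZZ^2$, then computing the Tutte polynomials is $\Pone$-complete. As a consequence, we obtain complexity dichotomies for all homogeneous families with rational coefficients, and for all deformations $x_i-x_j\in A$ of the braid arrangement with $A=-A$. The proof reads the finite field formula modulo small primes.
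\end{abstract}

\section{Introduction.}

Ardila \cite{Ar} defined the Tutte polynomial of an affine hyperplane arrangement and showed how to compute it by counting points over a finite field. His method, found independently by Welsh and Whittle \cite{WW}, extends that of Crapo and Rota \cite{CR} and Athanasiadis \cite{At} for the characteristic polynomial. He applied it to the Coxeter arrangements of types $A$, $B$ and $D$, the threshold arrangement, and deformations of the braid arrangement. Further formulas for such deformations are due to Postnikov and Stanley \cite{PS} and Bernardi \cite{Be}.

Nothing in the method restricts it to these examples. It applies equally to the hyperplanes $x_i+x_j=x_k$, or to $x_i=2x_j$ and $x_i=3x_j$. Which families given by simple equations have Tutte polynomials that can actually be computed? Following Wilf \cite{Wi}, we regard an algorithm running in time polynomial in the dimension as the least that a formula should provide.

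\begin{defin}
Let $\L$ be a finite set of equations
$$a_1y_1+\cdots+a_dy_d=b, \qquad d\geq 1,\quad a_i\in\QQ\setminus\{0\},\quad b\in\RR,$$
where the \emph{arity} $d$ may vary. The \emph{symmetric family} of $\L$ is the sequence of arrangements $\A_n(\L)$ in $\RR^n$ consisting of all hyperplanes obtained by replacing the $y_i$ with distinct coordinates. An equation of arity two can be written as $y_2=\phi(y_1)$ with $\phi$ affine. We write $\Gamma(\L)$ for the group generated by these maps $\phi$.
\end{defin}

The relevant complexity class is Valiant's $\Pone$ \cite{Va}. It consists of the functions $f(N)$ that count the accepting computations of a polynomial-time nondeterministic machine on the input $1^N$. We call a family \emph{tractable} if its $n$-th Tutte polynomial can be computed in time polynomial in $n$. We call it \emph{$\Pone$-complete} if computing its Tutte polynomials, with $n$ in unary, is equivalent to $\Pone$ under polynomial-time Turing reductions. If a $\Pone$-complete family were tractable, then every function in $\Pone$ would be computable in polynomial time, and in particular $\mathrm{EXP}=\mathrm{NEXP}$.

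\begin{theorem}\label{th:main}
Suppose that some equation of $\L$ has arity at least three, or that $\Gamma(\L)$ contains a subgroup isomorphic to $\ZZ^2$. Then the symmetric family of $\L$ is $\Pone$-complete.
\end{theorem}

For two basic classes of arrangements this criterion is exact.

\begin{theorem}\label{th:central}
Suppose that every equation of $\L$ is homogeneous. If there is a rational $g>1$ such that each equation is equivalent to $y_1=0$ or to $y_1=\pm g^ky_2$ with $k\in\ZZ$, then the family is tractable. Otherwise it is $\Pone$-complete.
\end{theorem}

\begin{theorem}\label{th:deform}
Let $A=-A$ be a finite set of real numbers, and consider the arrangements
$$x_i-x_j=a \qquad (a\in A,\ 1\leq i<j\leq n).$$
This family is tractable if $A$ spans a $\QQ$-vector space of dimension at most one. Otherwise it is $\Pone$-complete.
\end{theorem}

For example, each line below defines a $\Pone$-complete family, with the indices ranging over distinct elements of $[n]$:
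$$
\begin{array}{l}
x_i+x_j=x_k;\\
x_i+x_j=2x_k;\\
x_i+x_j=x_k+x_l;\\
x_i=2x_j \ \text{ and } \ x_i=3x_j;\\
x_i-x_j=1 \ \text{ and } \ x_i-x_j=\sqrt2.
\end{array}
$$
Thus the Tutte polynomials of any one of these families encode every counting problem in $\Pone$.

Jaeger, Vertigan and Welsh \cite{JVW} proved that the Tutte polynomial is hard to compute when the input is an arbitrary graph. Their theorem says nothing about a fixed sequence with one member in each dimension, where there is no input in which to place gadgets. The closest results in spirit that we know are those of Garrabrant and Pak \cite{GP} on pattern avoidance and of Beame, Van den Broeck, Gribkoff and Suciu \cite{BVGS} on counting models of a first-order sentence. Those papers construct special hard instances, whereas Theorem \ref{th:main} applies to every family meeting a simple condition. Our results concern exact computation; the number of regions of an arrangement can be approximated in randomized polynomial time \cite{AS}.

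The main step is to break the symmetry. Modulo a prime $p$, a block of $p^s$ coordinates behaves like a single coordinate. Blocks of different sizes contribute to different base-$p$ digits of the exponent of $t$ in the coboundary polynomial, so they behave like coordinates of different colors. The fixed point congruence behind this is classical, and is a standard tool in modular counting; see for instance \cite{FJ}. We also use interpolation in the style of \cite{Va}, and the usual encoding of computations by Wang tiles.

The paper is organized as follows. Section \ref{sec:arr} recalls the finite field method. Section \ref{sec:colors} extracts colored counts from the Tutte polynomial, and Section \ref{sec:nbhd} uses them to impose local conditions on a configuration of points. Section \ref{sec:hard} proves Theorem \ref{th:main} by making these conditions describe a tiling. Section \ref{sec:easy} treats the tractable families, and Section \ref{sec:open} records what remains open.

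\section{Hyperplane arrangements.}\label{sec:arr}

Fix $\L$ and write $\A_n=\A_n(\L)$. A subset $\B\subseteq\A_n$ is \emph{central} if $\cap\B\neq\emptyset$, and then its rank is $r(\B)=n-\dim\cap\B$. Let $r$ be the largest such rank. The Tutte polynomial is
$$T_{\A_n}(x,y)=\sum_{\B\text{ central}}(x-1)^{r-r(\B)}(y-1)^{|\B|-r(\B)}.$$
We work with
\begin{equation}\label{eq:F}
F_n(q,t)=\sum_{\B\text{ central}}q^{\dim\cap\B}(t-1)^{|\B|},
\end{equation}
which is $q^{n-r}$ times the coboundary polynomial. Each of $T_{\A_n}$ and $F_n$ can be obtained from the other in polynomial time, since both record the numbers of central subsets of each size and rank.

These numbers are values of a function in $\Pone$. Indeed, $\A_n$ has polynomially many hyperplanes, and centrality and rank are decided by rational linear algebra once the constants of $\L$ are expressed in a basis of their $\QQ$-span. So only hardness needs to be proved in Theorem \ref{th:main}.

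\subsection{Linear sets.}

All equations and affine forms in this paper have rational coefficients on the variables and a real constant term. A \emph{linear set} in $\RR^N$ is a Boolean combination of the solution sets of finitely many such equations.

Given a finite list of equations, choose a $\QQ$-linear map from the span of their constants to $\QQ$ which kills no nonzero minor of the augmented matrix involving the last column. Apply this map to the constants, and reduce modulo a prime $q$. For all but finitely many $q$, every subsystem keeps its rank and its solvability. We call these primes \emph{good}.

The indicator function of a linear set $Y$ is an integer combination of indicator functions of affine subspaces. Replacing each subspace $Z$ by $q^{\dim Z}$ gives a polynomial $[Y]\in\ZZ[q]$, the \emph{class} of $Y$. At a good prime it counts the points of the reduction of $Y$. Two descriptions of $Y$ have the same reduction at a prime which is good for both lists together, so $[Y]$ does not depend on the description. This is the valuation studied in \cite{ER}.

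\begin{lemma}\label{le:class}
The class is additive on disjoint unions and invariant under permutations of coordinates. Moreover:
\begin{enumerate}
\item If $Y\neq\emptyset$, then $[Y]\neq0$.
\item If $Y\subseteq\RR^N$ is described by $H$ equations, then $[Y]$ has degree at most $N$, and its coefficients have absolute value at most $3^H$.
\item Suppose that a finite list of affine forms takes exactly $u$ distinct values at each point of $Y$. Then the set of $(x,z_1,\ldots,z_j)$ such that $x\in Y$ and no $z_i$ is one of those values has class $(q-u)^j[Y]$.
\end{enumerate}
\end{lemma}

\Proof The first sentence and (3) follow by counting points at good primes. The set $Y$ is a disjoint union of strata, each consisting of the points which satisfy exactly a given subset $C$ of the equations. A nonempty stratum is an affine subspace with finitely many smaller ones removed, so its class is monic. This proves (1). By inclusion--exclusion, the class of that stratum is a signed sum of at most $2^{H-|C|}$ powers of $q$. Summing over $C$ gives (2). $\Box$

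\medskip

Let $h(x)$ be the number of hyperplanes of $\A_n$ containing $x$. The finite field method takes the following form.

\begin{theorem}(Ardila, \cite{Ar})\label{th:ff}
We have $F_n(q,t)=\sum_j[\{x:h(x)=j\}]\,t^j$. In particular, at a good prime,
$$F_n(q,t)=\sum_{x\in\FF_q^{\,n}}t^{h(x)}.$$
\end{theorem}

Ardila states this for integer equations. His proof is the expansion of $t^{h(x)}=(1+(t-1))^{h(x)}$, and applies unchanged here.

\section{Colors from congruences.}\label{sec:colors}

In Sections \ref{sec:colors}--\ref{sec:hard}, let $m\geq2$ be the largest arity in $\L$. A quantity is \emph{accessible} if it can be computed in polynomial time with an oracle for the polynomials $F_n$, queried in unary.

Fix a number $k$ of colors. Given $\nn=(n_1,\ldots,n_k)$ with sum $N$, regard the coordinates of $\RR^N$ as labelled \emph{particles}, of which $n_c$ have color $c$. The \emph{support} of a hyperplane is the set of coordinates occurring in its equation. For a set $J$ of $m$ distinct colors, let $h_J(x)$ count the hyperplanes of $\A_N$ which contain $x$ and whose support has one particle of each color in $J$.

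\begin{proposition}\label{pr:colors}
For fixed $k$, the classes of the sets
$$Y_e=\{x\in\RR^N: h_J(x)=e_J\text{ for all }J\}$$
are accessible, for all vectors $e=(e_J)$, in time polynomial in $N$.
\end{proposition}

\Proof Put $s_c=(m+1)^c$. For a multiset $J$ of at most $m$ colors, let $s(J)$ be the sum of the corresponding numbers $s_c$. Distinct multisets have distinct sums.

Let $p$ be a prime and put $n=\sum_cn_cp^{s_c}$. Divide $[n]$ into blocks, with one block of size $p^{s_c}$ for each particle of color $c$. For $x\in\RR^N$, define $\tilde x\in\RR^n$ by repeating each coordinate throughout its block.

We first claim that
\begin{equation}\label{eq:digits}
m!\,h(\tilde x)=\sum_J\gamma_J(x)\,p^{s(J)},
\end{equation}
where $J$ runs over multisets of at most $m$ colors, the $\gamma_J(x)$ are integers with $|\gamma_J(x)|\leq CN^m$ for a constant $C=C(\L)\geq1$, and
\begin{equation}\label{eq:top}
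\gamma_J(x)=m!\,h_J(x)\qquad\text{when $J$ consists of $m$ distinct colors.}
\end{equation}

To see this, sort the hyperplanes through $\tilde x$ by their support $I$. Suppose that $I$ takes $d_v$ elements from the block of the particle $v$, so that $\sum_vd_v\leq m$. By symmetry, the number of hyperplanes through $\tilde x$ with support $I$ depends only on $x$ and $(d_v)$. It is bounded in terms of $\L$. The number of such sets $I$ is
$$\prod_v\binom{p^{s_{c(v)}}}{d_v},$$
where $c(v)$ is the color of $v$. After multiplication by $m!$, this is a polynomial in the quantities $p^{s_c}$ with bounded integer coefficients and degree at most $m$. There are $O(N^m)$ choices of $(d_v)$, which gives (\ref{eq:digits}). A monomial involving $m$ distinct colors occurs only when $I$ takes one element from each of $m$ blocks having those colors. Its coefficient is then $m!$, which gives (\ref{eq:top}).

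Assume from now on that $p>2CN^m+1$. Then (\ref{eq:digits}) is the unique base-$p$ expansion of $m!\,h(\tilde x)$ with digits of absolute value less than $p/2$. Hence the single integer $h(\tilde x)$ determines all the $h_J(x)$, in a way that is easy to compute.

Next let $q$ be a prime which is good for the equations of $\A_n$ together with the equations $x_i=x_j$. The product of the cyclic groups rotating the individual blocks is a $p$-group. It acts on $\FF_q^{\,n}$ and preserves $h$, and its fixed points are the vectors that are constant on each block. Every other orbit has size divisible by $p$. By Theorem \ref{th:ff},
\begin{equation}\label{eq:cong}
F_n(q,t)\equiv\sum_j\big[\{x\in\RR^N:h(\tilde x)=j\}\big](q)\;t^j \pmod p.
\end{equation}

Both sides are polynomials with integer coefficients. By Dirichlet's theorem, every nonzero residue class modulo $p$ contains a good prime. Therefore (\ref{eq:cong}) holds at $q=1,\ldots,N+1$; we never have to find a good prime. Collecting the exponents $j$ which decode to a given vector $e$, we obtain $[Y_e]$ modulo $p$ at these $N+1$ values. Since $[Y_e]$ has degree at most $N$, interpolation gives its coefficients modulo $p$.

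Finally, $Y_e$ is described by the $O(N^m)$ equations of $\A_N$. By Lemma \ref{le:class}, its coefficients have $O(N^m)$ bits. We recover them by the Chinese remainder theorem from the first $O(N^m)$ primes exceeding $2CN^m+1$. These primes are polynomially bounded in $N$. Since $k$ is fixed, so are the corresponding dimensions $n$. $\Box$

\section{Neighborhoods.}\label{sec:nbhd}

\subsection{A graph on the real line.}

If $m\geq3$, reserve $m$ colors, each carried by exactly one particle. We call these particles \emph{anchors}, and denote their positions by $u=(u_1,\ldots,u_m)$. If $m=2$ there are no anchors. From now on, ``particle'' and ``color'' refer only to the others.

Consider a hyperplane whose support consists of two given particles and $m-2$ anchors. It expresses the position of the second particle as $\phi(y)$, where $y$ is the position of the first. Here
$$\phi(y)=\lambda y+\mu(u),$$
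with $\lambda\in\QQ\setminus\{0\}$ and $\mu$ an affine form. Maps of this shape, with $u$ regarded as a vector of indeterminates, form a group under composition. Let $\Phi$ be the finite nonempty set of maps arising from our hyperplanes. By symmetry it is independent of the two particles, and it is closed under inversion.

Write $\Phi^\ell$ for the set of products of $\ell$ elements of $\Phi$. Inserting a factor $\phi\phi^{-1}$ shows that $\Phi^\ell\subseteq\Phi^{\ell+2}$.

\begin{lemma}\label{le:Z2}
Under the hypothesis of Theorem \ref{th:main}, there are a power of two $\ell\geq2$ and commuting elements $\sigma,\tau\in\Phi^\ell$ which generate a group isomorphic to $\ZZ^2$.
\end{lemma}

\Proof If $m=2$, then $\Phi$ generates $\Gamma(\L)$. Take the squares of two generators of a subgroup $\ZZ^2$. They are words of even length in $\Phi$, and can be padded to a common length which is a power of two.

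If $m\geq3$, take an equation of arity $m$. For $j=1,2,3$, substitute the anchors $u_j,u_4,\ldots,u_m$ for its last $m-2$ variables. This gives maps $\phi_j\in\Phi$ defined by
$$a_1y+a_2\phi_j(y)+a_3u_j+a_4u_4+\cdots+a_mu_m=b.$$
Then $\sigma=\phi_1^{-1}\phi_2$ and $\tau=\phi_1^{-1}\phi_3$ are the translations by $(a_3/a_1)(u_2-u_1)$ and $(a_3/a_1)(u_3-u_1)$. These forms are linearly independent, so we may take $\ell=2$. $\Box$

\subsection{Accessible conditions.}

Fix positions for the anchors and particles. For a particle $v$ at position $x_v$, let
$$N_\ell(v)=\{\phi(x_v):\phi\in\Phi^\ell\}\subseteq\RR.$$
We say that $v$ and $w$ are \emph{$\ell$-linked} if $x_w\in N_\ell(v)$. This relation is symmetric. For a set $B$ of colors, let $N_\ell(B)$ be the union of the sets $N_\ell(v)$ over the particles with colors in $B$.

We consider three kinds of conditions. In each, the \emph{radius} $\ell$ is a power of two, possibly $1$, and $B,B'$ are disjoint sets of colors.
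\begin{itemize}
\item \emph{Separation:} no particle with color in $B'$ lies in $N_\ell(B)$.
\item \emph{Size:} $|N_\ell(B)|$ equals a given integer.
\item \emph{Covering:} every particle with color in $B'$ lies in $N_\ell(B)$.
\end{itemize}
Each condition defines a linear set in the space of positions of the anchors and particles.

\begin{proposition}\label{pr:cond}
Fix bounds on the number of colors, the number of conditions and their radii. Then the class of the set defined by any conjunction of these conditions is accessible, in time polynomial in the number of particles.
\end{proposition}

\Proof We remove the conditions one at a time.

\medskip\noindent\emph{Covering.} Apply inclusion--exclusion over the set $D$ of particles with colors in $B'$ which are required to lie outside $N_\ell(B)$. Split each color of $B'$ in two, according to membership in $D$. In all other conditions, let both new colors play the role of the old one. The requirement on $D$ is now a separation condition. The resulting class depends only on how many particles of each color belong to $D$, so there are polynomially many distinct terms, with products of binomial coefficients as multiplicities.

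\medskip\noindent\emph{Size of radius $\ell$.} Let $Y$ be the set defined by the other conditions, and let $Y_a$ be its subset on which $|N_\ell(B)|=a$. Here $0\leq a\leq K$, where $K$ is $|\Phi|^\ell$ times the number of particles. Add $j$ particles of a new color, subject only to lying outside $N_\ell(B)$. This is a separation condition of radius $\ell$. By Lemma \ref{le:class}, the new set has class
$$\sum_{a=0}^K(q-a)^j\,[Y_a].$$
Knowing these classes for $j=0,\ldots,K$, we obtain the sums $\sum_aa^j[Y_a]$ by expanding $a^j=(q-(q-a))^j$. Inverting a Vandermonde matrix gives each $[Y_a]$.

\medskip\noindent\emph{Separation of radius $2\ell$.} Since $\Phi$ is closed under inversion, this condition says that $N_\ell(B)\cap N_\ell(B')=\emptyset$. Equivalently,
$$|N_\ell(B\cup B')|=|N_\ell(B)|+|N_\ell(B')|.$$
Summing over the possible values of the two terms on the right replaces it by three size conditions of radius $\ell$.

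\medskip

First remove all covering conditions, and then apply the other two steps in order of decreasing radius. The number of steps is bounded. Each adds boundedly many colors and polynomially many particles, and makes polynomially many calls to the next. We are left with separation conditions of radius $1$. Such a condition says that $h_J=0$ whenever $J$ consists of a color in $B$, a color in $B'$ and $m-2$ anchor colors. Proposition \ref{pr:colors} now applies. $\Box$

\section{Hard families.}\label{sec:hard}

\subsection{Tilings.}

A \emph{tile system} is a finite set of square tiles, some of whose sides are \emph{marked}, together with horizontal and vertical compatibility relations. We require that compatible tiles meet along unmarked sides. We also require that horizontally compatible tiles agree in their top and bottom marks, and that vertically compatible tiles agree in their left and right marks. A \emph{tiling of size $L$} fills the $L\times L$ square with tiles so that neighbors are compatible and the marked sides are exactly those on the boundary.

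The following encoding is standard. We include it because we need it to preserve the number of solutions.

\begin{lemma}\label{le:tiles}
For each $f\in\Pone$ there are a tile system, a set $\Theta_1$ of its tiles and a polynomial $L(N)$ such that $f(N)$ is the number of tilings of size $L(N)$ containing exactly $N$ tiles from $\Theta_1$.
\end{lemma}

\Proof Take a one-tape nondeterministic machine with $f(N)$ accepting computations on $1^N$. We may assume that it starts on the leftmost cell, stays within the first $L=L(N)>N$ cells, and halts in fewer than $L$ steps. Give each halting state a single idle transition.

A tile records a tape symbol and, if the head is present, a state and a transition. Its left and right sides may carry a signal, consisting of a state and a direction. A tile with the head emits the signal prescribed by its transition, if the head moves, and receives none. A tile without the head emits none and receives at most one. Marked sides carry no signal. Horizontal neighbors must agree on their common signal. The symbol and state of an upper neighbor must be those resulting from the transition or incoming signal of the lower tile, and are unchanged if there is neither.

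A bottom-marked tile carries $1$ or a blank, and a bottom blank may not stand immediately to the left of a $1$. Such a tile contains the head exactly when it is also left-marked, and then its state is the initial one. A top-marked tile may contain the head only in an accepting state. Let $\Theta_1$ consist of the bottom-marked tiles carrying $1$. By induction on the rows, the tilings in the statement correspond bijectively to the accepting computations. $\Box$

\medskip

We add one more piece of data to the tiles, which will prevent rows from closing into cycles. Each tile receives a letter $W$, $D$ or $E$, subject to these rules:
\begin{itemize}
\item from left to right, the allowed pairs are $WW$, $WD$, $DE$, $EE$;
\item from bottom to top, the allowed pairs are $EE$, $ED$, $DW$, $WW$;
\item a left-marked or top-marked tile does not have the letter $E$;
\item a right-marked or bottom-marked tile does not have the letter $W$.
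\end{itemize}
In a tiling, every row and every column then contains exactly one $D$. The tile to the right of a $D$ is an $E$, so the $D$ in the next column is higher. Hence there is exactly one valid lettering of the square, with $D$ on the diagonal, $W$ above it and $E$ below it. Adding the letters therefore does not change the count in Lemma \ref{le:tiles}.

\subsection{Proof of Theorem \ref{th:main}.}

Fix $f\in\Pone$ and a lettered tile system for it. We show that $f(N)$ is accessible. Put $L=L(N)$.

Take $\ell,\sigma,\tau$ from Lemma \ref{le:Z2}, and put $\nu=|\Phi^{2\ell}|$. Since $\Phi^{4\ell}$ is finite, we can fix $M\geq3$ such that
\begin{equation}\label{eq:M}
\sigma^{Ma}\tau^{Mb}\notin\Phi^{4\ell}\qquad\text{for all }(a,b)\in\ZZ^2\setminus\{(0,0)\}.
\end{equation}
The colors will be the pairs $(\kappa,\theta)$, where $\theta$ is a tile and $\kappa\in(\ZZ/M\ZZ)^2$ is a \emph{residue}. Their number does not depend on $N$.

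Call a vector $\nn$ of color multiplicities \emph{admissible} if it prescribes $L^2$ particles, of which exactly $L$ are bottom-marked, exactly $N$ have tiles in $\Theta_1$, and exactly one is both left-marked and bottom-marked, this last having residue $(0,0)$. For such an $\nn$, let $Y_\nn$ be the set defined by the following conditions.

\begin{enumerate}
\item[(i)] For each residue $\kappa$, the union of the sets $N_{2\ell}(v)$ over the particles $v$ of residue $\kappa$ has size $\nu$ times the number of those particles.
\item[(ii)] Suppose that a particle of residue $\kappa$ has an unmarked side facing in the direction $e\in\{(\pm1,0),(0,\pm1)\}$. Then it is $\ell$-linked to a particle of residue $\kappa+e$ whose tile is compatible with its own across that side.
\end{enumerate}
These are size and covering conditions, so $[Y_\nn]$ is accessible by Proposition \ref{pr:cond}.

Each $N_{2\ell}(v)$ has at most $\nu$ elements. Thus (i) forces these sets to be disjoint for distinct particles of the same residue. Recalling that $\Phi^{2\ell}\subseteq\Phi^{4\ell}$, we obtain:
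\begin{equation}\label{eq:unique}
\text{particles of equal residue which are $2\ell$-linked or $4\ell$-linked coincide.}
\end{equation}

\medskip\noindent\emph{Step 1: every point of $Y_\nn$ determines a tiling.}

By (\ref{eq:unique}), the neighbor supplied by (ii) is unique. Let $Rv$ and $Uv$ denote the right and upper neighbors of $v$, when they exist. Applying (ii) in opposite directions shows that $R$ is a bijection from the particles without a right mark to those without a left mark. The analogous statement holds for $U$. The map $R$ preserves top and bottom marks, and $U$ preserves left and right marks.

If $Rv$ and $Uv$ exist, then so do $URv$ and $RUv$. These two particles have the same residue, and are $4\ell$-linked through $Rv$, $v$ and $Uv$. So (\ref{eq:unique}) gives
\begin{equation}\label{eq:commute}
URv=RUv.
\end{equation}
It follows that $R$ also commutes with $U^{-1}$ at every particle where both are defined.

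Call the orbits of $R$ \emph{rows} and the orbits of $U$ \emph{columns}. Each is a path or a cycle. Let $o$ be the particle marked on both the left and the bottom. Its row and column are paths, say with $a$ and $b$ particles. By (\ref{eq:commute}) and the preservation of marks, the particles
$$v_{ij}=U^jR^io\qquad(0\leq i<a,\ 0\leq j<b)$$
exist and form a rectangle whose boundary sides are exactly its marked sides. They are distinct, because $i$ and $j$ are the distances of $v_{ij}$ from the beginnings of its row and column.

Let $v$ be any bottom-marked particle. Its column is a path ending in a top-marked particle, so it contains a $D$, say at $U^jv$. Only $E$'s can follow a $D$ in a row, so the row of $U^jv$ is not a cycle. It begins with a left-marked particle $w$, say with $R^iw=U^jv$. Moving down $j$ times, we find that $U^{-j}w$ exists and that $R^iU^{-j}w=v$. The particle $U^{-j}w$ is left-marked and bottom-marked, so it is $o$. Thus all $L$ bottom-marked particles lie in the row of $o$, and $a=L$.

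Every row and every column of the rectangle contains exactly one $D$, so $b=a$. The rectangle therefore contains all $L^2$ particles. Their tiles form a tiling of size $L$, and $v_{ij}$ has residue $(i,j)$ modulo $M$.

\medskip\noindent\emph{Step 2: every tiling has the same weight.}

Consider one particle for each cell $(i,j)$ of the square, with residue $(i,j)$ modulo $M$. Let $\G_L$ be the linear set of positions of the anchors and these particles for which (i) holds and neighboring cells are $\ell$-linked. The definition of $\G_L$ does not involve the tiles.

Choose a tiling with color multiplicities $\nn$, and a color-preserving bijection between the particles and its cells. This choice gives a copy of $\G_L$ inside $Y_\nn$, by a permutation of coordinates. Step 1 shows that these copies cover $Y_\nn$. They are disjoint, because a point of $Y_\nn$ determines $o$, $R$ and $U$. Each tiling admits $\nn!=\prod_cn_c!$ such bijections. By Lemma \ref{le:tiles},
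\begin{equation}\label{eq:final}
\sum_{\nn\text{ admissible}}\frac{[Y_\nn]}{\nn!}=f(N)\,[\G_L].
\end{equation}
There are polynomially many admissible vectors, so the left side is accessible.

\medskip\noindent\emph{Step 3: the weight is nonzero and accessible.}

Place the particle of cell $(i,j)$ at $\sigma^i\tau^j(y)$. Neighboring cells are then $\ell$-linked, since $\sigma$ and $\tau$ commute and lie in $\Phi^\ell$. Suppose that
$$\psi\sigma^i\tau^j=\psi'\sigma^{i'}\tau^{j'},\qquad \psi,\psi'\in\Phi^{2\ell},$$
for two cells of equal residue. Then $\sigma^{i'-i}\tau^{j'-j}=\psi'^{-1}\psi\in\Phi^{4\ell}$. By (\ref{eq:M}) the cells coincide, and then $\psi=\psi'$. Finitely many distinct affine forms in $(y,u)$ take distinct values at a generic real point, so (i) holds at such a point. Hence $\G_L\neq\emptyset$, and $[\G_L]\neq0$ by Lemma \ref{le:class}.

Finally, repeat Steps 1 and 2 for the tile system whose tiles carry only marks and letters, omitting the requirement involving $\Theta_1$. This system has exactly one tiling of size $L$, so the analogue of (\ref{eq:final}) computes $[\G_L]$ itself. Dividing, we obtain $f(N)$. $\Box$

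\section{Tractable families.}\label{sec:easy}

The tractable cases follow from the transfer matrix method; related generating functions appear in \cite{Ar, Be, PS}. We give the algorithms for completeness.

\medskip

\noindent\emph{Proof of Theorem \ref{th:deform}.} Since $A=-A$, this is the symmetric family of the equations $y_1-y_2=a$ for $a\in A$. Its group consists of the translations by the subgroup generated by $A$. If the $\QQ$-span of $A$ has dimension at least two, Theorem \ref{th:main} applies.

Otherwise we may rescale so that $A\subseteq\ZZ\cap[-w,w]$ for some $w\geq1$. Let $Q>2wn$. A subset $\B\subseteq\A_n$ is central exactly when its constants sum to zero around every cycle of the associated graph on $[n]$. This happens over $\ZZ$ if and only if it happens modulo $Q$. In that case $\B$ has $Q^{\dim\cap\B}$ solutions in $(\ZZ/Q\ZZ)^n$. Expanding $t^{h(x)}$ and using (\ref{eq:F}), we get
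$$F_n(Q,t)=\sum_{x\in(\ZZ/Q\ZZ)^n}t^{h(x)}.$$

Let $k_z$ be the number of coordinates of $x$ equal to $z$. By symmetry, $h(x)$ depends only on $(k_z)$. It is a sum of terms $k_zk_{z'}$ with $z-z'\in A\setminus\{0\}$, together with the terms $\binom{k_z}{2}$ if $0\in A$. Each vector $(k_z)$ occurs $n!/\prod_zk_z!$ times. We evaluate the sum by scanning $z=0,\ldots,Q-1$, remembering the first $w$ numbers $k_z$, the latest $w$ of them, and their running total. This uses at most $(n+1)^{2w+1}$ states. Interpolating at $n+1$ values of $Q$ gives $F_n(q,t)$ in polynomial time. $\Box$

\medskip

\noindent\emph{Proof of Theorem \ref{th:central}.} If an equation has arity at least three, Theorem \ref{th:main} applies. Otherwise every equation is equivalent to $y_1=0$ or to $y_1=cy_2$. The numbers $|c|$ generate a free abelian group. If its rank is at least two, then $\Gamma(\L)$ contains $\ZZ^2$ and Theorem \ref{th:main} applies again.

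In the remaining case every $c$ has the form $\pm g^k$ with $|k|\leq w$, for a fixed rational $g>1$ and a fixed $w\geq1$. For $Q>2wn$, let the ratios $c$ act on the set
$$X=\{0\}\cup\{\pm g^k:k\in\ZZ/Q\ZZ\},\qquad |X|=2Q+1.$$
Take $\B\subseteq\A_n$, and a connected component of its graph on $[n]$. If the component contains an equation $x_i=0$, or a cycle whose ratios have product different from $1$, then its only solution is zero, both over $\RR$ and in $X$. Otherwise it has a line of real solutions and $|X|$ solutions in $X$. Therefore
$$F_n(2Q+1,t)=\sum_{x\in X^n}t^{h(x)}.$$
The element $0$ interacts with no other element of $X$, and $\pm g^k$ interacts only with elements whose exponents are within cyclic distance $w$ of $k$. The same scan and interpolation finish the proof. $\Box$

\section{Remarks.}\label{sec:open}

Three questions are not settled here.

First, our reduction uses the whole Tutte polynomial, because it stores the colors in the exponent of $t$. It does not show that the characteristic polynomial or the number of regions of these families is hard to compute.

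Second, the congruence (\ref{eq:cong}) needs the symmetry of the arrangement. It says nothing about deformations $x_i-x_j\in A$, $i<j$, with $A\neq-A$, such as the Linial and Shi arrangements.

Third, among inhomogeneous families of arity two there are groups $\Gamma(\L)$ which are not virtually cyclic and yet contain no $\ZZ^2$. The simplest example comes from $x_i=x_j+1$ and $x_i=2x_j$. We expect these families to be $\Pone$-complete as well, so that a symmetric family would be tractable precisely when its arity is at most two and its group is virtually cyclic, unless all of $\Pone$ is computable in polynomial time.

\end{document}
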